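\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large \bf Power law magnification of three-flavour neutrino mixing\\ without mass degeneracy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We examine the running of the three-flavour Majorana neutrino mass operator in five-dimensional supersymmetric models in which the $\tau$ doublet lives in the bulk and the other two doublets on a brane. The flavour dependence of the power law running then comes from the gauge couplings instead of the $\tau$ Yukawa coupling. At one loop, the three measured angles and both mass splittings can be obtained from small mixing at the cutoff, without a quasi-degenerate spectrum or a large $\tan\beta$. With an $SU(3)$ electroweak group in the bulk, the quark-like angles $(12.9^\circ,2.4^\circ,0.26^\circ)$ evolve into the measured ones for hierarchical masses with $\sum m_i=0.061$ eV. With the standard gauge group, three angles below $9^\circ$ do so for $\sum m_i=0.12$ eV. We also find exactly the smallest $\nu_\tau$ mixing at the cutoff that any choice of Majorana phases allows. This bound shows that running of the size obtained here is necessary.

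\vskip 5pt \noindent
\texttt{PACS Nos:} 14.60.Pq, 11.10.Kk, 11.10.Hi, 12.60.Jv
\end{abstract}
\vskip 20pt

Majorana masses for the active neutrinos are described at low energy by a dimension-5 operator. In the minimal supersymmetric standard model (MSSM) it is the superpotential term
\begin{equation}
W=\frac{\kappa_{\alpha\beta}}{M_X}(L_\alpha H_u)(L_\beta H_u),\qquad \alpha,\beta=e,\mu,\tau ,
\label{op}
\end{equation}
and the mass matrix $m$ is proportional to $\kappa$. Renormalization group (RG) evolution \cite{rge} can turn small mixing at a high scale into large mixing at $M_Z$ \cite{balaji}. In four dimensions this works for three flavours if the neutrinos have a common mass above about 0.1 eV \cite{hsmu}. Bhattacharyya, Goswami and Raychaudhuri \cite{bgr} showed that Kaluza-Klein (KK) modes of the standard model (SM) bosons can magnify a two-flavour angle between 30 TeV and $M_Z$. They needed a degeneracy of one part in $10^4$ and could not obtain the atmospheric splitting. Blennow et al.\ \cite{blennow} later found that, with three flavours, neither that model nor universal extra dimensions admit three small angles at the cutoff. The best extra-dimensional result known to us is that of Deandrea et al.\ \cite{deandrea} (see also \cite{cornell}). In the five-dimensional MSSM they obtained small angles at the cutoff for $\tan\beta\simeq50$ and a lightest mass near 0.1 eV.

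These three-flavour solutions have $\sum m_i\gtrsim0.3$ eV. The DESI analysis \cite{desi} gives, at 95\% C.L., $\sum m_i<0.064$ eV in $\Lambda$CDM and $\sum m_i<0.16$ eV with evolving dark energy. The requirement of degeneracy can be relaxed by running above the seesaw thresholds \cite{seesaw}, or by generating the masses from the K\"ahler potential \cite{casas}. In this paper we remove it while keeping Eq.~(\ref{op}) as the only source of neutrino mass. We first show that placing one lepton doublet in the bulk makes the flavour-dependent running of order one. We then derive the exact limit on the magnification which a given amount of running can produce. Finally we give three-flavour solutions. One of them attains this limit, and another has a hierarchical spectrum and no fine-tuning. Generation-dependent localization, together with the non-renormalization of hypermultiplets, was used by Bando et al.\ \cite{bando} to obtain Yukawa hierarchies and small quark mixing in the infrared. We borrow both ingredients.

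The extra dimension is the orbifold $S^1/Z_2$, with $0\le y\le\pi R$. The gauge multiplets $(V,\chi)$ propagate in the bulk. The doublet $L_\tau$ is the flat zero mode of a massless bulk hypermultiplet $(\Phi,\Phi^c)$. All other MSSM fields, the Yukawa couplings and the operator (\ref{op}) sit at $y=0$. We assume that only $\kappa$ violates the three lepton numbers, so the charged lepton Yukawa matrix is diagonal. The zero modes are those of the MSSM, so the anomalies at the fixed points can be cancelled by a Chern-Simons term \cite{acg}. We consider two bulk gauge groups.

In model A the group is that of the SM, and the KK levels have masses $k/R$, $k=1,2,\dots$. In model B the electroweak group is embedded in $SU(3)_W$, which the boundary conditions break at $y=0$, as in \cite{su3}. Here $L_\tau$ belongs to a triplet. Besides the levels of model A there are levels at $(k-\frac12)/R$. Each contains vector multiplets in doublets of hypercharge $\pm3/2$ and a singlet hypermultiplet of hypercharge 1, none of which couples to the brane fields. The embedding implies $g^2=3g'^2$ for the $SU(2)$ and hypercharge couplings. We take $R^{-1}\simeq10$ TeV, where their values $g_0^2\simeq0.40$ and $g_0'^2\simeq0.135$ nearly satisfy this relation.

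Like Refs.~\cite{bgr,blennow,deandrea}, we work at one loop with the truncated tower of \cite{ddg}. A KK level contributes to the beta functions once the scale $\mu$ exceeds its mass, and the evolution ends at a cutoff $M$. Let $n=\lfloor\mu R\rfloor$ count the open integer levels. The number of open half-integer levels is $n'=\lfloor\mu R+\frac12\rfloor$ in model B and $n'=0$ in model A. Throughout, $\kappa$ is the coupling of the canonically normalized zero modes.

The superpotential is not renormalized, so
\begin{equation}
16\pi^2\frac{d\kappa_{\alpha\beta}}{d\ln\mu}=(\gamma_\alpha+\gamma_\beta+2\gamma_{H_u})\kappa_{\alpha\beta},\qquad
\gamma_i=\frac12\sum_{j,l}|\lambda_{ijl}|^2-2\sum_a g_a^2C_a(i).
\label{kappa}
\end{equation}
The $\lambda_{ijl}$ are the cubic superpotential couplings and the $C_a$ are the quadratic Casimirs. For a lepton doublet, $\sum_a g_a^2C_a=(3g^2+g'^2)/4$.

A brane doublet couples to each $V^{(k)}$ with strength $\sqrt2\,g_a$ and does not couple to $\chi$. Each integer level therefore adds $-4g_a^2C_a$ to its $\gamma$. The zero mode of a bulk doublet couples to the pair $(V^{(k)},\Phi^{(k)})$ with strength $g_a$, which gives $-2g_a^2C_a$. It also has the superpotential coupling $\sqrt2\,g_a\Phi^{c(k)}\chi^{(k)}\Phi^{(0)}$ \cite{agw}, which gives $+2g_a^2C_a$. These two terms cancel at every level, integer or half-integer, as is usual for a hypermultiplet \cite{ddg,bando}. Kinetic mixing with the massive modes leaves the zero-mode superpotential unchanged, because integrating out $\Phi^{c(k)}$ sets $\Phi^{(k)}=0$. For moderate $\tan\beta$ the charged lepton Yukawa couplings are negligible, and we obtain\footnote{Equations (12) and (18) of \cite{deandrea} treat the two flavour-universal cases, with all doublets in the bulk or all on the brane. Their separate gauge coefficients differ from ours. Their difference, which is all that we use, agrees with Eq.~(\ref{diff}).}
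\begin{equation}
\gamma_e=\gamma_\mu,\qquad \gamma_\tau-\gamma_\mu=n\,(3g^2+g'^2).
\label{diff}
\end{equation}
Up to a flavour-blind factor, which we drop from now on, Eq.~(\ref{kappa}) integrates to the familiar form \cite{ellislola}
\begin{equation}
m(M)=D\,m\,D,\qquad D={\rm diag}(1,1,e^{\Delta}),
\label{dmd}
\end{equation}
where $m$ is the matrix at $M_Z$. In the present case
\begin{equation}
\Delta=\frac1{16\pi^2}\int_{1/R}^{M}n\,(3g^2+g'^2)\,d\ln\mu .
\label{delta}
\end{equation}

A massive vector multiplet of Dynkin index $I$ adds $-2I$ to a gauge beta function, and a hypermultiplet adds $+2I$. Hence
\begin{equation}
16\pi^2\frac{dg}{d\ln\mu}=(1-3n-2n')g^3,\qquad
16\pi^2\frac{dg'}{d\ln\mu}=(11+n-16n')g'^3 .
\label{gauge}
\end{equation}
We keep the terms which grow as powers, replacing the step functions by $\mu R$. In model A, $8\pi^2/g^2$ then increases by $3\mu R$ and $8\pi^2/g'^2$ decreases by $\mu R$. In model B they increase by $5\mu R$ and $15\mu R$, which preserves $g^2=3g'^2$. Equation (\ref{delta}) becomes
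\begin{equation}
{\rm A:}\quad e^{\Delta}=\left[\frac{1+3g_0^2MR/8\pi^2}{1-g_0'^2MR/8\pi^2}\right]^{1/2},
\qquad
{\rm B:}\quad e^{\Delta}=\left[1+\frac{5g_0^2MR}{8\pi^2}\right]^{1/3}.
\label{power}
\end{equation}
The terms omitted from the inverse couplings are $O(\ln\mu R)$. They shift the value of $M$ at which a given $\Delta$ is reached, but they do not change the exponent $1/3$.

Model A gives $e^\Delta=2.5$ at $MR\simeq200$. It cannot be taken much further, since $ng'^2/16\pi^2\simeq0.3$ there. In model B the loop parameter $ng^2/16\pi^2$ tends to $1/10$ and its colour counterpart to $1/12$. This is an ultraviolet fixed point of the kind discussed in \cite{ddg2}, and $\Delta$ grows without limit as $M$ increases. For example, $e^\Delta=36$ at $MR\simeq2\times10^6$. The cutoff is then $2\times10^{10}$ GeV, well below the five-dimensional Planck scale of about $10^{13}$ GeV.

We now ask how much magnification Eq.~(\ref{dmd}) permits, whatever the origin of $\Delta$. The exact two-flavour formula is known \cite{balaji}. For three flavours the dependence on the phases has been studied to first order in $\Delta$ \cite{first} and numerically \cite{haba}. We need a result which holds for all $\Delta$.

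Write $m=U\,{\rm diag}(m_1,m_2,m_3)\,U^T$, with the Majorana phases included in $U$. For this argument we label the masses so that $0\le m_1\le m_2\le m_3\ne0$, in either ordering. Put $w_i=|U_{\tau i}|^2$, and take $\Delta>0$ for the moment. Let $v$ be any normalized mass eigenstate at the cutoff, so that $m(M)v^*=\sigma v$ with $\sigma\ge0$, and define $\cos\theta_M=|v_\tau|$. Small mixing at the cutoff requires a small $\theta_M$ for one of the eigenstates. Introduce
\begin{equation}
h(x)=\frac{xe^{\Delta}-\sigma e^{-\Delta}}{\sigma-x},\qquad
F(\sigma)=\sum_iw_i\,h(m_i),\qquad G(\sigma)=\sum_iw_i\,h(m_i)^2 .
\label{hfg}
\end{equation}
We shall prove two statements for every eigenstate with $\tan^2\theta_M<w_3$.

(i) {\em The function $F$ has exactly one zero $\sigma_*$ above $m_3$, and for all Majorana phases}
\begin{equation}
\tan^2\theta_M\ \ge\ G(\sigma_*).
\label{exact}
\end{equation}
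{\em The value $G(\sigma_*)$ is attained when the phases make all three $U_{\tau i}$ real.} Thus, for $\tan^2\theta_0<w_3$, given values of $m_i$ and $w_i$ can arise from $\theta_M\le\theta_0$ if and only if $G(\sigma_*)\le\tan^2\theta_0$.

(ii) {\em Let $a<b$ be two adjacent masses. Let $\cos^2\theta$, with $0<\theta<\pi/2$, be the sum of the $w_i$ with $m_i\ge b$. Then}
\begin{equation}
\sin2\theta\,\cot2\theta_M\ \le\ \cos2\theta\,\cosh\Delta+\zeta\sinh\Delta,\qquad \zeta=\frac{b+a}{b-a}.
\label{closed}
\end{equation}

To prove (i), write $v=\cos\theta_M\,(p+\xi)$. Here $p$ is the unit vector along $\tau$ multiplied by a phase, $\xi_\tau=0$, and $|\xi|=\tan\theta_M$. By Eq.~(\ref{dmd}) the eigenvalue equation reads
\begin{equation}
m\,(e^{\Delta}p+\xi)^*=\sigma\,(e^{-\Delta}p+\xi).
\label{eig}
\end{equation}
Regard $\mathbb C^3$ as a real six-dimensional space with scalar product ${\rm Re}\,(z^\dagger z')$. If $u_j$ are the columns of $U$, the vectors $u_j$ and $iu_j$ form an orthonormal basis. They are eigenvectors of the real-linear map $z\mapsto mz^*$, with eigenvalues $x=+m_j$ and $x=-m_j$. Denote components in this basis by $p_x$ and $\xi_x$. Then
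\begin{equation}
(\sigma-x)\,\xi_x=(xe^{\Delta}-\sigma e^{-\Delta})\,p_x,\qquad
\sum_xp_x\xi_x=0,\qquad \sum_x\xi_x^2=\tan^2\theta_M ,
\label{comp}
\end{equation}
with $p_{+m_j}^2+p_{-m_j}^2=w_j$. The phases only decide how each $w_j$ is shared between $+m_j$ and $-m_j$.

We use the identity
\begin{equation}
(\sigma-x)^2-(xe^{\Delta}-\sigma e^{-\Delta})^2=(1-e^{-2\Delta})(\sigma^2-x^2e^{2\Delta}).
\label{ident}
\end{equation}
Suppose that $\sigma\le m_3e^{\Delta}$. Equations (\ref{comp}) and (\ref{ident}) then give $|\xi_x|\ge|p_x|$ for $x=\pm m_3$. This includes the case $\sigma=x$, in which $p_x=0$. It follows that $\tan^2\theta_M\ge w_3$, contrary to our assumption. Hence $\sigma>m_3e^\Delta$, and $\xi_x=h(x)p_x$ for all six components.

The function $h$ increases for $x<\sigma$, so $h(-m_j)\le h(m_j)$. By Eq.~(\ref{ident}), $1-h(x)^2$ is an even function of $x$, positive for $|x|\le m_3$, divided by $(\sigma-x)^2$. So $h(-m_j)^2\ge h(m_j)^2$. The two sums in Eq.~(\ref{comp}) therefore imply
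\begin{equation}
F(\sigma)\ge0,\qquad G(\sigma)\le\tan^2\theta_M .
\label{two}
\end{equation}

Next treat $\sigma$ as a variable on $(m_3,\infty)$. Direct differentiation gives
\begin{equation}
\frac{\partial h}{\partial\ln\sigma}=-\frac{2\sigma x\sinh\Delta}{(\sigma-x)^2}=-\frac{h^2+2h\cosh\Delta+1}{2\sinh\Delta}.
\end{equation}
Since $w_3>0$, $F$ decreases strictly from $+\infty$ to $-e^{-\Delta}$. It has a single zero $\sigma_*$, and Eq.~(\ref{two}) places the eigenvalue at or below $\sigma_*$. Moreover,
\begin{equation}
\sinh\Delta\,\frac{dG}{d\ln\sigma}=-F-\sum_jw_j\,h(m_j)^2\,[\,h(m_j)+2\cosh\Delta\,].
\end{equation}
The square brackets are positive, because $h(m_j)\ge h(0)=-e^{-\Delta}$. Thus $G$ is non-increasing wherever $F\ge0$, that is, up to $\sigma_*$. Together with Eq.~(\ref{two}) this proves Eq.~(\ref{exact}).

For the converse, choose the phases of the columns of $U$ so that the $U_{\tau j}$ are real. Take $\sigma=\sigma_*$, $p=\sum_jU_{\tau j}u_j$ and $\xi=\sum_jh(m_j)U_{\tau j}u_j$. Then Eq.~(\ref{eig}) holds, $\xi_\tau=F(\sigma_*)=0$ and $|\xi|^2=G(\sigma_*)$. This completes the proof of (i). The equation $F=0$ is the usual secular equation of a real rank-one update \cite{golub}. The content of (i) is that no complex matrix does better than this real one.

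To prove (ii), set $\sigma=\sigma_*$ and $T=\sqrt{G(\sigma_*)}$. Let $\bar h_+$ and $\bar h_-$ be the weighted means of $h(m_j)$ over the masses $m_j\ge b$ and $m_j\le a$. The condition $F=0$ reads $\bar h_+\cos^2\theta+\bar h_-\sin^2\theta=0$. By convexity,
\begin{equation}
T^2\ge\bar h_+^2\cos^2\theta+\bar h_-^2\sin^2\theta=\bar h_+^2\cot^2\theta=\bar h_-^2\tan^2\theta .
\end{equation}
Hence $h(b)\le\bar h_+\le T\tan\theta$ and $h(a)\ge\bar h_-\ge-T\cot\theta$. The inverse of $h$ is $x(h)=\sigma_*(h+e^{-\Delta})/(h+e^{\Delta})$, which increases for $h>-e^\Delta$.

If $T\le e^{-\Delta}\tan\theta$, it follows that $b\le x_+\equiv x(T\tan\theta)$ and $a\ge x_-\equiv x(-T\cot\theta)\ge0$. Therefore
\begin{equation}
\zeta\ \ge\ \frac{x_++x_-}{x_+-x_-}=\frac{1}{\sinh\Delta}\left[\frac{1-T^2}{2T}\sin2\theta-\cos2\theta\cosh\Delta\right].
\end{equation}
If $T>e^{-\Delta}\tan\theta$, the last expression is less than 1, since it decreases with $T$ and equals 1 at $T=e^{-\Delta}\tan\theta$. It is thus again bounded by $\zeta$. By (i), $\cot2\theta_M\le(1-T^2)/2T$, and Eq.~(\ref{closed}) follows. The inequalities become equalities when the masses on each side of the gap coincide and the $U_{\tau j}$ are real, which is the two-flavour case.

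For $\Delta<0$ we apply (i) and (ii) to $m(M)^{-1}=D^{-1}m^{-1}D^{-1}$. This replaces $\Delta$ by $|\Delta|$, exchanges the heavy and light states, and leaves $\zeta$ unchanged. A vanishing lightest mass is covered by giving the null state of $m(M)$ a small mass and passing to the limit.

Let us apply Eq.~(\ref{closed}) to the atmospheric gap. In the $3\sigma$ ranges of the global fit \cite{nufit}, for either ordering, $|\cos2\theta|<0.22$ and every $|U_{\tau i}|$ exceeds $0.24>\tan13^\circ$. A cutoff angle no larger than the Cabibbo angle, $\theta_M\le13^\circ$, therefore requires
\begin{equation}
\zeta\sinh|\Delta|+0.22\cosh\Delta\ \ge\ 2 .
\label{need}
\end{equation}
For $\sum m_i<0.16$ eV the measured splittings give $\zeta<5.6$, so $|\Delta|>0.3$ is needed. For $\sum m_i<0.064$ eV they give $\zeta<1.52$, so $|\Delta|>0.9$ is needed. These conditions hold for all phases in any model which obeys Eq.~(\ref{dmd}).

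They also extend the negative result of \cite{blennow} for the model of \cite{bgr} to any radius and cutoff. In that model, with $t\ge1$ the multiplicity of open modes and $S$ the usual Yukawa trace, one has \cite{blennow}
\begin{equation}
16\pi^2\frac{d\Delta}{d\ln\mu}=-\frac32\,t\,y_\tau^2,\qquad
16\pi^2\frac{d\ln y_\tau}{d\ln\mu}=S-t\left(\frac{15}4g'^2+\frac94g^2-\frac32y_\tau^2\right).
\end{equation}
Assume $S\le3$, as is true at $M_Z$, and $\ln(M/M_Z)\le40$. Write $y_\tau^2=EY$, where $E=\exp\int S\,d\ln\mu/8\pi^2<4.6$ and $Y(M_Z)<1.1\times10^{-4}$. Since $g'^2$ grows from 0.127, the bracket exceeds 0.47 as long as $y_\tau^2<10^{-3}$. Then $16\pi^2\,dY/d\ln\mu\le-0.94\,tY$, so $Y$ falls and $y_\tau^2$ never reaches $10^{-3}$. Integration gives $|\Delta|\le1.5\times4.6\,Y(M_Z)/0.94<10^{-3}$ for every function $t(\mu)$. Equation (\ref{need}) now demands $\zeta>1750$, or $a+b>2$ eV. This is excluded by the laboratory limit of 0.45 eV \cite{katrin}, independently of cosmology.

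The values of $\Delta$ in Eq.~(\ref{power}) are large enough to meet these conditions. We now show that they can make all three angles small. We use the normal-ordering best fit of \cite{nufit} without the Super-Kamiokande atmospheric data:
\begin{gather*}
\sin^2\theta_{12}=0.307,\qquad \sin^2\theta_{23}=0.561,\qquad \sin^2\theta_{13}=0.02195,\\
\Delta m_{21}^2=7.49\times10^{-5}~{\rm eV}^2,\qquad \Delta m_{31}^2=2.534\times10^{-3}~{\rm eV}^2 .
\end{gather*}
The fitted Dirac phase is $(177^{+19}_{-20})^\circ$, and we set it to $180^\circ$. Then
\begin{equation}
U=\begin{pmatrix}0.8233&0.5480&-0.1482\\-0.2747&0.6131&0.7407\\0.4967&-0.5691&0.6553\end{pmatrix},
\label{u}
\end{equation}
and from here on we absorb the CP parities into the signs of the masses. Each cutoff matrix below is Eq.~(\ref{dmd}) evaluated on these data, with $m$ in meV. Running it down therefore returns all five measured quantities. The matrices are real, so the eigenvectors can be checked by multiplication.

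In model A take $e^\Delta=2.5$ and the masses $(30,\,31.22,\,58.60)$ meV, whose sum is 0.120 eV. Then
\begin{equation}
m(M)=\begin{pmatrix}30.995&-2.728&-7.895\\-2.728&46.152&33.637\\-7.895&33.637&266.73\end{pmatrix}.
\label{exa}
\end{equation}
The eigenvalues are 30.49, 41.36 and 272.02. The first and third eigenvectors are proportional to $(1,\,0.1475,\,0.0124)$ and $(-0.0344,\,0.1493,\,1)$. Thus
\begin{equation}
(\theta_{12},\theta_{23},\theta_{13})_M=(8.2^\circ,\ 8.5^\circ,\ 2.0^\circ).
\end{equation}
All three have $\sin^22\theta<0.1$, which is one of the initial values used in \cite{bgr}. This solution attains the limit (\ref{exact}). Indeed, at $\sigma=272.02$ one has $h(m_i)=(-0.1397,\,-0.1277,\,0.1766)$, so that $F=0$, $G=0.0235$ and $\theta_M=8.7^\circ$. The closed form (\ref{closed}) gives $\theta_M\ge8.49^\circ$.

In model B take $e^\Delta=36$ and the hierarchical masses $(2,\,8.883,\,-50.379)$ meV. Their moduli sum to 0.061 eV, within 0.003 eV of the smallest value allowed by oscillations. Now
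\begin{equation}
m(M)=\begin{pmatrix}2.917&8.060&105.79\\8.060&-24.153&-1001.7\\105.79&-1001.7&-23665\end{pmatrix}.
\label{exb}
\end{equation}
The eigenvalues are 2.570, 19.03 and $-23708$. The first and third eigenvectors are proportional to $(1,\,-0.2286,\,0.0141)$ and $(-0.00448,\,0.0423,\,1)$. Thus
\begin{equation}
(\theta_{12},\theta_{23},\theta_{13})_M=(12.9^\circ,\ 2.4^\circ,\ 0.26^\circ),
\end{equation}
to be compared with $(13.0^\circ,2.4^\circ,0.21^\circ)$ for the quarks \cite{pdg}. We chose $m_1$ and $\Delta$ to match the first two angles, and the third then follows. A texture with hierarchical eigenvalues and quark-like mixing evolves into the observed neutrino mass matrix.

The initial mixing can be made smaller still. With the same CP parities, the inverse matrix $K=m^{-1}$ has
\begin{equation}
K_{e\mu}=-\frac{0.2262}{m_1}+\frac{0.3359}{m_2}+\frac{0.1097}{|m_3|}.
\end{equation}
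At fixed splittings this changes sign between $m_1=6$ and 8 meV. Its zero lies at $m_1\simeq7.0$ meV, where $\sum|m_i|=0.069$ eV, $K_{ee}=0.123$ meV$^{-1}$ and $K_{\mu\mu}=0.034$ meV$^{-1}$. At this point
\begin{equation}
m(M)^{-1}=D^{-1}KD^{-1}={\rm diag}(K_{ee},K_{\mu\mu},0)+O(e^{-\Delta}).
\end{equation}
The limiting eigenvalues are distinct, so all three cutoff angles are $O(e^{-\Delta})$. In model B they therefore vanish at least as fast as $(MR)^{-1/3}$, with the low-energy masses and angles held fixed. Within our approximation only gravity ends this scaling, at $e^\Delta\sim300$ for $R^{-1}=10$ TeV.

We next quantify the tuning. The running multiplies each entry of $\kappa$ by a fixed factor, so a fractional change at $M$ produces the same fractional change at $M_Z$. By first-order perturbation theory, the low-energy eigenvectors then rotate in the $ij$ plane through an angle $\omega_{ij}$ given by
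\begin{equation}
\frac{\partial\omega_{ij}}{\partial\ln\kappa_{\alpha\beta}(M)}=
\frac{m_{\alpha\beta}\,(U_{\alpha i}U_{\beta j}+U_{\beta i}U_{\alpha j})}{(1+\delta_{\alpha\beta})(m_j-m_i)}.
\end{equation}
For the solution (\ref{exb}) the largest of these derivatives has modulus 1.9. It belongs to the $\mu\tau$ entry and the 12 plane. A change of one per cent in any one entry thus causes rotations of at most about one degree. The corresponding figure is about 10 for the solution (\ref{exa}). It is about $3\times10^4$ for the reference point of \cite{bgr}, where $\Delta m^2/m^2\simeq3\times10^{-5}$. Large mixing is not an attractor, however. In solutions like (\ref{exb}) the ratio $|\kappa_{\mu\tau}/\kappa_{\tau\tau}|$ at $M$ must equal $e^{-\Delta}$ to within a factor of order one.

All of the magnification described so far comes from loops. If the texture is instead assigned to the coefficients of the five-dimensional fields, in units of $M$, the known volume factor \cite{yoshioka} multiplies $e^\Delta$ by $\sqrt{\pi MR}$. Model A would then realize the solution (\ref{exb}) already at $MR\simeq120$. We have not used this factor in the results above.

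Our results differ in how much they assume. Statements (i) and (ii), and the solutions for a given $\Delta$, are algebraic consequences of Eq.~(\ref{dmd}). The relation (\ref{power}) between $\Delta$ and $M$ is a one-loop result and, like all power law running, depends on how the tower is cut off. Model B also relies on the fixed point, whose stability against higher loops is argued in \cite{ddg2}. We have not computed the higher-loop corrections to the brane anomalous dimensions, which may shift the exponent $1/3$. Unlike the model of \cite{bgr}, ours are supersymmetric. The overall smallness of the neutrino masses is an input.

In summary, when the $\tau$ doublet propagates in the bulk and the other doublets do not, the KK gauge multiplets renormalize the neutrino mass operator in a flavour-dependent way. The effect is about a thousand times larger than the most that the $\tau$ Yukawa coupling can give in the model of \cite{bgr}. The exact bound (\ref{exact}) and its closed form (\ref{closed}) show that an effect of this size is needed for cosmologically allowed masses. At one loop it is also sufficient. Three small angles evolve into the measured ones, with both mass splittings, for $\sum m_i$ as low as 0.061 eV, whereas the earlier three-flavour solutions needed about 0.3 eV or more. It would be useful to compute the two-loop correction to Eq.~(\ref{diff}) and to find its counterpart without supersymmetry.

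\end{document}
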